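\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\El}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\title{Global validity of the Lugiato--Lefever equation\\ and exact frequency combs in a driven ring cavity}
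\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lugiato--Lefever equation is the standard model for frequency combs in driven optical cavities. Its mathematical theory concerns the limit of large times, whereas its derivation from a wave equation has been justified only for prepared initial data and for a bounded number of cavity lifetimes. We remove both restrictions for semilinear wave equations on a ring with strictly convex dispersion, weak losses, and one or several pump lasers. We prove that every finite-energy solution is eventually described by the dynamics on the attractor of the Lugiato--Lefever equation. The part of the initial datum that is not a wave packet at the pump acts only through an exponentially decaying shift of the detuning. Moreover, every spectrally stable Lugiato--Lefever wave generates an exact, asymptotically stable frequency comb of the wave equation. For a wave locked to two lasers, the line spacing is exactly the one prescribed by the lasers. The proof combines uniform space-time estimates and a classification of four-wave resonances with an energy method and a cone condition.
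\end{abstract}

\section{Introduction}
We study a real field $\phi$ in a long, weakly damped and weakly driven ring cavity, governed by
\begin{align}\label{eq:wave}
\phi_{tt}+2\eps^2\phi_t+\Omega(D)^2\phi+\rho(D)h\big(\rho(D)\phi\big)=\eps^3F(t,z),\qquad z\in\R/(2\pi\eps^{-1}\Z).
\end{align}
Here $D=-\iu\partial_z$, $0<\eps\ll1$, $\Omega$ is the dispersion relation, $h$ is cubic to leading order, and $\rho$ describes how the nonlinear response depends on the wave number. The pump $F$ is nearly resonant with a carrier wave $\eu^{\iu(kz-\omega_{\rm p}t)}$. If $\phi$ is assumed to be a slow modulation of this carrier with amplitude $O(\eps)$, then its envelope formally obeys the Lugiato--Lefever equation (LLE)
\begin{align}\label{eq:LLE}
u_T=\iu du_{xx}+\nu u_x-(1+\iu\omega)u+\iu\gamma|u|^2u+f(x),\qquad x\in\T=\R/2\pi\Z,
\end{align}
in the slow time $T=\eps^2t$, see~\cite{KN,LL}. A constant $f$ corresponds to one laser and $f=f_0+f_1\eu^{\iu jx}$ to two~\cite{GJKR}.

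Much is known about~\eqref{eq:LLE}. Stable periodic waves and soliton combs were constructed in~\cite{DH,HSS,BdR1,BdR2}, and spectral stability implies nonlinear stability~\cite{SS}. For a reduced model of two-laser pumping~\cite{BPR}, Bengel~\cite{B} recently showed that a stable wave drifts according to a scalar ordinary differential equation and can converge to a locked state. This explains the synchronization of a comb with its pumps. All these results describe the amplitude equation as $T\to\infty$. An approximation on bounded intervals of $T$ cannot tell whether the field itself is stable, whether its spectral lines are exactly equidistant, or whether it locks. We therefore consider the following problem:

\emph{Fix $\eps>0$ small. Does~\eqref{eq:LLE} capture all of the large-time dynamics of~\eqref{eq:wave}, and do its stable waves correspond to exact stable solutions of~\eqref{eq:wave}?}

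The nonlinear Schr\"odinger approximation is classically justified for data close to a wave packet and for $T=O(1)$, see~\cite{KSM}, and~\cite{HH} for energy-class wave packets. A result of this type for the LLE and a damped driven $\phi^4$ equation is given in~\cite{AGS}. In the conservative setting, approximation for all times is known for KAM tori in the nonrelativistic limit~\cite{BBG}. A global theory exists when the amplitude equation is of Ginzburg--Landau type. There, general small solutions become wave packets~\cite{E}, attractors converge~\cite{MS}, and stable modulating pulses have been found in a Maxwell model~\cite{SU}. That theory relies on the strong damping of all modes away from the carrier. In~\eqref{eq:wave} all modes are damped at the same rate $\eps^2$, which is also the strength of the nonlinear coupling, and there is no smoothing. To our knowledge, no corresponding results were available in this situation.

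Our first result answers the first question. Every finite-energy solution of~\eqref{eq:wave}, however large or broadband its initial datum, eventually stays close on each time window of prescribed length to a trajectory on the attractor of~\eqref{eq:LLE}. We also identify the transient. Waves that are not part of the packet at the pump change the detuning $\omega$ by a multiple of $\eu^{-2T}$ and have no other effect in the limit $\eps\to0$.

Our second result answers the second question. Every spectrally stable stationary solution $\psi$ of~\eqref{eq:LLE} generates an exact solution
\[
\phi(t,z)=\eps\,\Phi_\eps\big(kz-\omega_{\rm p}t,\ \eps(z-c_\eps t)\big),\qquad \Phi_\eps\in C(\T^2),
\]
whose frequencies lie in $\omega_{\rm p}\Z+\eps c_\eps\Z$. This comb is exponentially stable against perturbations of all wave numbers, in a neighborhood whose size in the units of~\eqref{eq:LLE} does not depend on $\eps$, and it inherits the basin of attraction of $\psi$.

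The main difficulty is that the energy bounds the envelope, uniformly in $\eps$, only in $L^2(\T)$. It may be spread over wave numbers arbitrarily far from the carrier, so that neither a Taylor expansion of $\Omega$ nor a bound on the envelope in $L^\infty$ is available. We prove an $L^4$-estimate in the spirit of Bourgain~\cite{Bou} that is uniform in $\eps$, and use it to reduce the nonlinearity to its resonant part. By convexity of $\Omega$, resonances between distant wave numbers only shift frequencies. We then compare the balance laws of~\eqref{eq:wave} and~\eqref{eq:LLE}. This is the energy method of Ball~\cite{Ball}, and our use of it is inspired by Molinet~\cite{Mol}, who found a similar frequency shift in weak $L^2$-limits of solutions to the damped Schr\"odinger equation itself. Applied to differences of solutions, the same argument yields a contraction transverse to the translates of $\psi$. A cone condition, as in the theory of inertial manifolds~\cite{MPS}, then produces the exact comb without any small-divisor analysis.

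\subsection{Physical background of the problem}
For $\Omega(\xi)=(1+\xi^2)^{1/2}$ and $\rho=1$, equation~\eqref{eq:wave} is the damped driven Klein--Gordon equation, that is, Maxwell's equations in one dimension with a nonlinear current.

In a Kerr microresonator one restricts the field to one family of cavity modes with frequencies $\Omega$, cf.~\cite{CY}. The displacement field $\mathcal D$ and the electric field $\mathcal D+h(\mathcal D)$ then lead to~\eqref{eq:wave} with $\mathcal D=\Omega(D)\phi$ and $\rho=\Omega$. We require $\rho$ to be bounded. This amounts to an ultraviolet cutoff of the Kerr response, and $\rho=\Omega$ is allowed on any prescribed bounded band. The model retains the full dispersion relation, all harmonics, and the counter-propagating waves. Convexity of $\Omega$ means anomalous dispersion, and the pumped mode has azimuthal number $m=k/\eps\gg1$.

\subsection{Set-up, assumptions, and the main results}
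We equip $\T$ with the measure $\de x/2\pi$ and write $\langle u,v\rangle=\int u\bar v$, $(u,v)=\Re\langle u,v\rangle$ and $\|u\|^2=\langle u,u\rangle$. Distances are taken in this norm. Fourier coefficients are denoted by $u_j$, and $P_J$ is the projection onto $|j|\le J$. Constants $C$, and those implicit in $\ls$ and $O(\cdot)$, are independent of $\eps$. We fix $k>0$ and always take $\eps=k/m$ with $m\in\N$ large.

\begin{Assumption}\label{A1}
The functions $\Omega,\rho,h\colon\R\to\R$ are smooth, and there is $c_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] Dispersion: $\Omega$ is even and positive, $\Omega(0)=1$, the derivatives $\Omega',\Omega'',\Omega'''$ are bounded, $\Omega''\ge c_0\Omega^{-3}$, and $\xi\Omega'(\xi)<\Omega(\xi)$.
\item[(ii)] Coupling: $\rho$ is even, $\rho$ and $\rho'$ are bounded, $|\rho|\le\Omega$, and $\rho(k)\ne0$.
\item[(iii)] Nonlinearity: $h$ is odd and $h(s)=\beta s^3+O(s^5)$ as $s\to0$ with $\beta\neq0$. With $H(s)=\int_0^sh$ we have $s^2+sh(s)\ge c_0\max\{s^2,\frac12s^2+H(s)\}$.
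\end{itemize}
\end{Assumption}
By (i), $\Omega\ge1$ and $\Omega(\xi)$ is comparable to $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Examples for (iii) are $s^3$, $-s^3+s^5$ and $-s^3/(2+2s^2)$. Since $H^1\subset L^\infty$, equation~\eqref{eq:wave} is well-posed for $(\phi,\phi_t)\in H^1\times L^2$, globally by Lemma~\ref{lem:energy} below. Solutions are always understood in this class. Their initial energy is denoted by
\[
E_0=\int\Big(\tfrac12\phi_t^2+\tfrac12(\Omega(D)\phi)^2+H(\rho(D)\phi)\Big)\de z\,\Big|_{t=0}.
\]

Fix $\omega,\nu\in\R$ and a smooth function $f\colon\T\to\mathbb C$. We set $\Omega_0=\Omega(k)$, $r=\rho^2/\Omega$,
\begin{gather*}
d=\tfrac12\Omega''(k),\qquad\gamma=-\tfrac32\beta r(k)^2,\qquad\omega_{\rm p}=\Omega_0-\eps^2\omega,\qquad c=\Omega'(k)+\eps\nu,\\
T=\eps^2t,\qquad x=\eps(z-ct),\qquad\theta=kz-\omega_{\rm p}t=mx-\Theta T,\qquad\Theta=\eps^{-2}(\omega_{\rm p}-kc),
\end{gather*}
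and take the pump $F=4\Omega_0^{1/2}\Im(f(x)\eu^{\iu\theta})$. Note that $\eps^2\Theta\to\Omega_0-k\Omega'(k)>0$. Every $d>0$ and $\gamma\ne0$ occurs for some $\Omega$, $k$ and $h$. The case $\gamma<0$ is the complex conjugate of the usual defocusing LLE.

To an arbitrary solution of~\eqref{eq:wave} we associate its \emph{envelope}
\[
u^\eps(T,x)=\frac{\eu^{-\iu\theta}}{2\eps}\Big(\Omega(D)^{1/2}\phi+\iu\,\Omega(D)^{-1/2}\phi_t\Big).
\]
This is an invertible change of variables, with $\phi=2\eps\Re\big(\Omega(D)^{-1/2}(\eu^{\iu\theta}u^\eps)\big)$, and we identify solutions with their envelopes. For a weight $b\in\{1,r,\Omega\}$ let
\[
N_b(u)=\sum_{j\in\Z}b(k+\eps j)|u_j|^2.
\]
Then $N_1$ is the photon number, and $N_\Omega(u^\eps)=(8\pi\eps)^{-1}\int(\phi_t^2+(\Omega(D)\phi)^2)\,\de z$ is the rescaled quadratic energy. We have $N_b\le N_\Omega$.

Solutions of~\eqref{eq:LLE} are taken in $C(I;L^2(\T))\cap L^4_{\rm loc}(I\times\T)$. In this class the equation is globally well-posed and
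\begin{align}\label{eq:mass}
\frac{\de}{\de T}\|u\|^2=-2\|u\|^2+2(f,u),
\end{align}
see~\cite{Bou,Mol}. The standard proof, which is that of Lemma~\ref{lem:Lip} below, allows for the drift term and for a continuous time-dependent detuning. We denote by $\mathcal A$ the set of solutions of~\eqref{eq:LLE} that are defined and bounded in $L^2(\T)$ for all $T\in\R$. These are the trajectories on the attractor.

\begin{Theorem}\label{thm:global}
Let Assumption~\textup{\ref{A1}} hold.
\begin{itemize}
\item[(i)] \textbf{Transient dynamics:} Let $\eps\to0$ along a sequence, and let $u^\eps$ be solutions of~\eqref{eq:wave} such that $N_\Omega(u^\eps(0))$ is bounded. Pass to a subsequence for which
\[
u^\eps(0)\rightharpoonup u_0\ \text{in }L^2(\T),\qquad N_b(u^\eps(0))\to b(k)\|u_0\|^2+\mu_b,\quad b\in\{1,r,\Omega\}.
\]
Let $u$ solve~\eqref{eq:LLE} with $u(0)=u_0$ and with $\omega$ replaced by $\omega+3\beta r(k)\mu_r\eu^{-2T}$. Then, locally uniformly in $T\ge0$, we have $u^\eps(T)\rightharpoonup u(T)$ and
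\[
\|u^\eps(T)-u(T)\|^2\to\mu_1\eu^{-2T},\qquad N_b(u^\eps(T))\to b(k)\|u(T)\|^2+\mu_b\eu^{-2T}.
\]
\item[(ii)] \textbf{Global validity:} For all $\delta,\ell>0$ there exist $\eps_0,C>0$ with the following property. For $\eps<\eps_0$, every solution of~\eqref{eq:wave} and every $T_0\ge C\log(2+E_0/\eps)$, there is $u\in\mathcal A$ such that
\[
\|u^\eps(T)-u(T)\|+\big|N_\Omega(u^\eps(T))-\Omega_0\|u(T)\|^2\big|\le\delta\qquad\text{for all }T\in[T_0,T_0+\ell].
\]
\end{itemize}
\end{Theorem}

Next, let $\psi$ be a stationary solution of~\eqref{eq:LLE}, which is necessarily smooth. The linearization about $\psi$ is the real-linear operator
\[
\El v=\iu dv_{xx}+\nu v_x-(1+\iu\omega)v+\iu\gamma(2|\psi|^2v+\psi^2\bar v)
\]
on $L^2(\T)$. By its spectrum we mean that of its complexification.

\begin{Assumption}\label{A2}
One of the following holds.
\begin{itemize}
\item[(a)] Locked wave: the spectrum of $\El$ lies in the open left half-plane. We set $\M=\{\psi\}$.
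\item[(b)] Free wave: $f$ is constant, $\psi$ is not, and the spectrum of $\El$ lies in the open left half-plane except for an algebraically simple eigenvalue $0$. We set $\psi_\sigma=\psi(\cdot-\sigma)$ and $\M=\{\psi_\sigma:\sigma\in\R\}$.
\end{itemize}
\end{Assumption}
Condition (b) is the spectral assumption of~\cite{B}. It holds for waves constructed in~\cite{DH,HSS,BdR1}, among them combs with any number of solitons. An explicit criterion for soliton combs satisfying (a) under multi-mode pumping is given in~\cite{BdR2}.

\begin{Theorem}\label{thm:comb}
Let Assumptions~\textup{\ref{A1}} and~\textup{\ref{A2}} hold and let $R>0$. There exist $\eps_0,\delta,\kappa,C>0$ such that the following holds for $\eps<\eps_0$.
\begin{itemize}
\item[(i)] \textbf{Exact comb:} There are $\Phi_\eps\in C(\T^2)$ and $c_\eps=c+\eps s_\eps$, with $s_\eps=0$ in case \textup{(a)} and $|s_\eps|\le C\eps$ in case \textup{(b)}, such that $\phi=\eps\Phi_\eps(kz-\omega_{\rm p}t,\eps(z-c_\eps t))$ solves~\eqref{eq:wave}. Its envelope $u_*$ satisfies $\|u_*(T)-\psi(\cdot-s_\eps T)\|\le C\eps$ for all $T\in\R$, and
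\begin{align}\label{eq:sup}
\sup_{(\vartheta,y)\in\T^2}\big|\Phi_\eps(\vartheta,y)-2\Omega_0^{-1/2}\Re\big(\psi(y)\eu^{\iu\vartheta}\big)\big|\le C(\eps|\log\eps|)^{1/2}.
\end{align}
In case \textup{(b)}, all shifts of $\Phi_\eps$ in its second argument also give solutions. Let $\G_\eps$ consist of $u_*$ and, in case \textup{(b)}, of the envelopes of these shifts.
\item[(ii)] \textbf{Asymptotic stability:} If $N_\Omega(u^\eps(0))\le R$ and $\dist(u^\eps(0),\M)\le\delta$, then there is $u_\infty\in\G_\eps$ with
\[
\|u^\eps(T)-u_\infty(T)\|\le C\eu^{-\kappa T}\inf_{u\in\G_\eps}\|u^\eps(0)-u(0)\|\qquad\text{for all }T\ge0.
\]
The difference of the corresponding pairs $(\phi,\phi_t)$ decays exponentially in $H^1\times L^2$.
\item[(iii)] \textbf{Basin of attraction:} Suppose that, in the situation of Theorem~\textup{\ref{thm:global}~(i)}, we have $\dist(u(T),\M)\to0$ as $T\to\infty$. Then, for all sufficiently small $\eps$ in the sequence, $u^\eps$ converges exponentially to an element of $\G_\eps$.
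\end{itemize}
\end{Theorem}

\begin{Remark}
For $f=f_0+f_1\eu^{\iu jx}$ the two lasers have frequencies $\omega_{\rm p}$ and $\omega_{\rm p}+j\eps c$. In case (a) the line spacing of the comb is exactly $\eps c$, so the field is synchronized with the lasers. By (iii), whenever a solution of~\eqref{eq:LLE} synchronizes, so do the solutions of~\eqref{eq:wave} that start near it. If all trajectories in $\mathcal A$ lie in $\M$, then Theorems~\ref{thm:global}~(ii) and~\ref{thm:comb}~(ii) show that every finite-energy solution converges to the comb.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:global} is proved by compactness and gives no rate in $\eps$. We do not treat the quasilinear problem with unbounded $\rho$, several mode families, or nonconvex dispersion. In the last two cases distant sidebands can be phase matched with the pump, and we do not expect the theorems to hold as stated. The transport model of~\cite{BPR,B} is a further reduction of the two-laser equation~\eqref{eq:LLE}, and that reduction is not addressed here.
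\end{Remark}

\subsection{Organization of the paper}
Section~\ref{sec:est} provides estimates for~\eqref{eq:wave} that are uniform in $\eps$. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. Section~\ref{sec:lin} contains the linear analysis near a stable wave, and Section~\ref{sec:comb} the proof of Theorem~\ref{thm:comb}.

\section{Uniform estimates}\label{sec:est}
We work in the variables $(T,x)$ and write $\Lambda=\Omega(D)$ and $\Gamma=\rho(D)\Lambda^{-1/2}$. Thus $\Lambda$ multiplies $\eu^{\iu nx}$ by $\Lambda_n=\Omega(\eps n)$. Set
\[
a=\eu^{\iu\theta}u^\eps,\qquad q=\Gamma a,\qquad w=q+\bar q=\eps^{-1}\rho(D)\phi,\qquad h_\eps(w)=\eps^{-3}h(\eps w).
\]
Since $\phi=2\eps\Re\Lambda^{-1/2}a$ and $\phi_t=2\eps\Im\Lambda^{1/2}a$, equation~\eqref{eq:wave} is equivalent to
\begin{align}\label{eq:a}
a_T=-\iu\lambda a-a+\bar a+\Omega_0^{1/2}\Lambda^{-1/2}\big(\eu^{\iu\theta}f-\eu^{-\iu\theta}\bar f\big)-\tfrac\iu2\Gamma h_\eps(w),
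\end{align}
where $\lambda$ is the Fourier multiplier with symbol $\lambda_n=\eps^{-2}\Lambda_n-\eps^{-1}cn$. By Taylor's formula,
\begin{align}\label{eq:p}
p_\eps(j):=\lambda_{m+j}-\Theta=p(j)+O(\eps|j|^3),\qquad p(j):=dj^2-\nu j+\omega.
\end{align}
A shift of time adds a constant to $\theta$, and so does a shift of $x$ if $f$ is constant. In Sections~\ref{sec:est}--\ref{sec:lin} we allow an arbitrary $\eps$-dependent constant in $\theta$, so that all statements are invariant under these shifts.

\subsection{Energy estimates}
The Cauchy--Schwarz inequality gives $\|w\|_{L^\infty}^2\ls\eps^{-1}\|\Lambda^{1/2}a\|^2=\eps^{-1}N_\Omega(u^\eps)$. On the range of values of $w$ permitted by $N_\Omega\le R$ we therefore have
\begin{align}\label{eq:h}
|h_\eps(w)-\beta w^3|\le C_R\,\eps|w|^3,\qquad|h_\eps'(w)-3\beta w^2|\le C_R\,\eps w^2.
\end{align}

\begin{Lemma}\label{lem:energy}
There are $R_0,C>0$ such that, for small $\eps$, every solution satisfies $N_\Omega(u^\eps(T))\le R_0$ for $T\ge C\log(2+E_0/\eps)$. If $N_\Omega(u^\eps(T_0))\le R$, then $N_\Omega(u^\eps(T))\le C_R$ for $T\ge T_0$, and there is a function $E=N_\Omega(u^\eps)+O(\eps)$ on $[T_0,\infty)$ with
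\begin{align}\label{eq:E}
\dot E=-2N_\Omega(u^\eps)+2\Omega_0^{1/2}\Re\int_\T\Lambda^{1/2}(\eu^{\iu\theta}f)\,(\bar a-a)+O(\eps).
\end{align}
\end{Lemma}
\begin{proof}
Put $y=\rho(D)\phi$ and $\mathcal Q=\int((\Lambda\phi)^2-y^2)\,\de z\ge0$. The functional
\[
\mathcal E=\tfrac12\mathcal Q+\int\Big(\tfrac12\phi_t^2+\tfrac12y^2+H(y)+\eps^2\phi\phi_t+\eps^4\phi^2\Big)\de z
\]
satisfies
\[
\frac{\de\mathcal E}{\de t}=-\eps^2\Big(\mathcal Q+\int\big(\phi_t^2+y^2+yh(y)\big)\de z\Big)+\eps^3\int F(\phi_t+\eps^2\phi)\,\de z.
\]
Assumption~\ref{A1}~(iii) implies $\frac12s^2+H(s)\ge\frac12c_0s^2$. Hence $\eps N_\Omega\ls\mathcal E$, and $\mathcal E$ is bounded by a multiple of the first bracket on the right. Since $\int F^2\de z\ls\eps^{-1}$, the function $E=\mathcal E/(4\pi\eps)$ obeys $\dot E\le-E/C+C$. Moreover, $y^2\ls\eps R$ if $N_\Omega\le R$, and then $H(y)$ and $yh(y)$ are $O(\eps y^2)$. This yields both bounds and $E=N_\Omega+O(\eps)$. Inserting the formulas for $F$ and $\phi_t$ gives~\eqref{eq:E}.
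\end{proof}

\subsection{Dispersive estimates}
For functions on $\R\times\T$ we define the Bourgain spaces
\[
\|a\|_{X^s}^2=\sum_n\|\eu^{\iu\lambda_nT}a_n\|_{H^s(\R)}^2=\sum_n\int\langle\tau+\lambda_n\rangle^{2s}|\hat a_n(\tau)|^2\de\tau,\qquad X=X^{11/20}.
\]
The restriction of $X$ to an interval $I$ is denoted by $X(I)$. If $a\in X$, then $\eu^{\iu\lambda T}a$ is bounded and H\"older continuous with values in $L^2(\T)$, uniformly in $\eps$. Bounded Fourier multipliers in $x$ and smooth cutoffs in $T$ act boundedly on $X$.

\begin{Lemma}\label{lem:L4}
We have $\|\Lambda^{-2/5}a\|_{L^4(\R\times\T)}\ls\|a\|_{X^{2/5}}$. In particular, $\|\Gamma a\|_{L^4}\ls\|\Lambda^{-1/10}a\|_{X^{2/5}}$.
\end{Lemma}
\begin{proof}
We estimate $(\Lambda^{-2/5}a)^2$ in $L^2$ by the Plancherel and Cauchy--Schwarz inequalities. Since $\langle\cdot\rangle^{-4/5}*\langle\cdot\rangle^{-4/5}\ls\langle\cdot\rangle^{-3/5}$, it suffices to bound
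\[
\sum_{l\in\Z}(\Lambda_l\Lambda_{n-l})^{-4/5}\langle\tau+\lambda_l+\lambda_{n-l}\rangle^{-3/5}
\]
uniformly in $\tau$, $n$ and $\eps$. Let $K,M\ge1$ be dyadic. The set of real $l$ with $\min\{\Lambda_l,\Lambda_{n-l}\}\le K$ is a union of two intervals. On each of them, $l\mapsto\lambda_l+\lambda_{n-l}$ has second derivative $\Omega''(\eps l)+\Omega''(\eps(n-l))\ge c_0K^{-3}$. Thus at most $C(K^3M)^{1/2}$ integers in this set satisfy $|\tau+\lambda_l+\lambda_{n-l}|\le M$. The sum is bounded by
\[
C\sum_{K,M}K^{-8/5}M^{-3/5}(K^3M)^{1/2}=C\sum_{K,M}(KM)^{-1/10}<\infty.\qedhere
\]
\end{proof}

Let $I=[T_0,T_0+|I|]$ with $|I|\le\ell$. We use the scalar estimate
\[
\Big\|\int_{T_0}^Tg\Big\|_{H^s(I)}\le C_\ell|I|^{1-s-s'}\|g\|_{H^{-s'}},\qquad 0\le s'<\tfrac12<s\le1-s',
\]
from~\cite[Lem.~2.1]{GTV}. Together with Lemma~\ref{lem:L4} and its dual, it shows that solutions of $a_T=-\iu\lambda a+g_1+\Gamma g_2$ satisfy
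\begin{align}\label{eq:Duh}
\sup_I\|a\|+\|\Gamma a\|_{L^4}\le C\|a\|_{X(I)}\le C_\ell\Big(\|a(T_0)\|+|I|^{1/20}\big(\|g_1\|_{L^2}+\|g_2\|_{L^{4/3}}\big)\Big),
\end{align}
where the Lebesgue norms are taken over $I\times\T$.

\begin{Lemma}\label{lem:Lip}
Let $a^{(1)},a^{(2)}$ solve~\eqref{eq:a} on $I$ up to additive remainders $\mathcal R^{(i)}$ with $\|\mathcal R^{(i)}\|_{L^2(I\times\T)}\le1$, and let $\|\Lambda^{1/2}a^{(i)}\|^2\le R$ on $I$. Then, with $C=C(R,\ell)$,
\[
\|a^{(i)}\|_{X(I)}\le C,\qquad\|a^{(1)}-a^{(2)}\|_{X(I)}\le C\big(\|a^{(1)}(T_0)-a^{(2)}(T_0)\|+\|\mathcal R^{(1)}-\mathcal R^{(2)}\|_{L^2}\big).
\]
\end{Lemma}
\begin{proof}
For $T_1\in I$ let $Y(s)$ be the norm of $w^{(i)}$ in $L^4([T_1,T_1+s]\times\T)$. This function is continuous and vanishes at $s=0$. By~\eqref{eq:h} and~\eqref{eq:Duh} we have $Y\le C(1+s^{1/20}Y^3)$, so $Y\le2C$ for $s\le s_0(R,\ell)$. Covering $I$ by such intervals bounds $w^{(i)}$ in $L^4(I\times\T)$, and~\eqref{eq:Duh} gives the first claim.

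The difference $\tilde a=a^{(1)}-a^{(2)}$, with $\tilde w=w^{(1)}-w^{(2)}$, satisfies
\begin{align}\label{eq:diff}
\tilde a_T=-\iu\lambda\tilde a-\tilde a+\overline{\tilde a}-\tfrac\iu2\Gamma(V\tilde w)+\mathcal R^{(1)}-\mathcal R^{(2)},\qquad V=\int_0^1h_\eps'(w^{(2)}+s\tilde w)\,\de s.
\end{align}
The potential $V$ is bounded in $L^2(I\times\T)$, so $\|V\tilde w\|_{L^{4/3}}\ls\|\tilde w\|_{L^4}$. On short intervals the terms containing $\tilde a$ can be absorbed in the left-hand side of~\eqref{eq:Duh}. Iterating and applying~\eqref{eq:Duh} once more on $I$ proves the second claim.
\end{proof}

\subsection{Four-wave resonances}
For $K\ge1$ put $K_*=4K^4/c_0$. We consider quadruples of integers with $n_1-n_2+n_3-n_4=0$ and call them \emph{$K$-resonant} if
\[
|n_1-n_4|\,|n_3-n_4|\le K_*.
\]

\begin{Lemma}\label{lem:res}
Let $\|a^{(i)}\|_X\le1$ and $q^{(i)}=\Gamma a^{(i)}$ for $i=1,\dots,4$. There is $C>0$ such that the following holds for every $K\ge1$ and all $\eps<\eps_0(K)$.
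\begin{itemize}
\item[(a)] $|\iint a^{(1)}a^{(2)}|\le C\eps$.
\item[(b)] $|\iint q^{(1)}q^{(2)}q^{(3)}q^{(4)}|+|\iint q^{(1)}q^{(2)}q^{(3)}\overline{q^{(4)}}|\le CK^{-1/10}$.
\item[(c)] If $\mathcal S$ is any set of quadruples that contains the $K$-resonant ones, then
\[
\Big|\iint q^{(1)}\overline{q^{(2)}}q^{(3)}\overline{q^{(4)}}-\sum_{\mathcal S}\int q^{(1)}_{n_1}\overline{q^{(2)}_{n_2}}q^{(3)}_{n_3}\overline{q^{(4)}_{n_4}}\,\de T\Big|\le CK^{-1/10}.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
In (a) the space-time frequencies $(\tau,n)$ and $(-\tau,-n)$ interact. Since $\lambda_n+\lambda_{-n}\ge2\eps^{-2}$, one of $|\tau+\lambda_n|$ and $|-\tau+\lambda_{-n}|$ is at least $\eps^{-2}$. This proves (a).

For (b) and (c), split each $a^{(i)}$ into a low part, with Fourier support in $\{\Lambda_n\le K,\ |\tau+\lambda_n|\le K\}$, and a high part. By Lemma~\ref{lem:L4}, the high part contributes $O(K^{-1/10})$ to $q^{(i)}$ in $L^4$. This remains true if all space-time Fourier transforms are replaced by their moduli. By H\"older's inequality, any collection of interactions with a high factor therefore contributes $O(K^{-1/10})$.

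Four low parts interact only if $\sum\pm n_i=0$ and $|\sum\pm\lambda_{n_i}|\le4K$, where the signs indicate the conjugations. The linear part of $\lambda_n$ cancels, so that $|\sum\pm\Omega(\xi_i)|\le4K\eps^2$, with $\xi_i=\eps n_i$ in the compact interval $\{\Omega\le K\}$. For four equal signs and small $\eps$ this is impossible. Since $\Omega$ increases and $\Omega(\xi)/\xi$ strictly decreases on $(0,\infty)$, we have
\begin{align}\label{eq:subadd}
\Omega(\xi_1+\xi_2+\xi_3)<\Omega(\xi_1)+\Omega(\xi_2)+\Omega(\xi_3).
\end{align}
By compactness, this excludes three equal signs for small $\eps$ and proves (b). In (c) we have
\[
|\Omega(\xi_1)-\Omega(\xi_2)+\Omega(\xi_3)-\Omega(\xi_4)|=\Big|\int_0^{\xi_1-\xi_4}\!\!\int_0^{\xi_3-\xi_4}\Omega''(\xi_4+y+y')\,\de y\,\de y'\Big|\ge\frac{c_0\eps^2}{K^3}|n_1-n_4||n_3-n_4|,
\]
because the argument of $\Omega''$ lies in the convex hull of the $\xi_i$. Hence low parts interact only through $K$-resonant quadruples.
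\end{proof}

\section{Global validity: proof of Theorem~\ref{thm:global}}\label{sec:global}

\subsection{Transient dynamics: proof of Theorem~\ref{thm:global} (i)}\label{sec:transient}
Fix $I=[0,\ell]$. The claimed limits are uniquely determined, so we may pass to further subsequences. Throughout, $\chi\in C_c^\infty((0,\ell))$ is real-valued.

\emph{Step 1: Compactness.} By Lemmas~\ref{lem:energy} and~\ref{lem:Lip}, the functions $a=\eu^{\iu\theta}u^\eps$ have extensions that are supported in $[-1,\ell+1]$ and bounded in $X$. Note that
\[
\|a\|_X^2=\sum_j\|\eu^{\iu p_\eps(j)T}u_j^\eps\|_{H^{11/20}}^2.
\]
By~\eqref{eq:p} we may assume that each $u^\eps_j$ converges uniformly to some $u_j$. By Fatou's lemma, the function $u$ with these coefficients lies in the Bourgain space associated with $p$. The $L^4$-estimate for this space~\cite{Bou} shows that $P_Ju\to u$ in $C(I;L^2)\cap L^4(I\times\T)$. The functions $N_b(u^\eps)$ are equicontinuous for $b\in\{1,r\}$. For $b=\Omega$ this holds up to $O(\eps)$ by~\eqref{eq:E}. We may thus assume that $N_b(u^\eps)\to n_b$ uniformly on $I$, and we put
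\[
\mu_b(T)=n_b(T)-b(k)\|u(T)\|^2.
\]

\emph{Step 2: Balance laws.} We claim that
\begin{align}\label{eq:nb}
\dot n_b=-2n_b+2b(k)(f,u).
\end{align}
For $b=\Omega$ this follows by testing~\eqref{eq:E} with $\chi$ and using Lemma~\ref{lem:res}~(a). For $b\in\{1,r\}$, which are bounded and Lipschitz continuous, equation~\eqref{eq:a} gives
\[
\frac12\frac{\de}{\de T}N_b=-N_b+\Big(\bar a+\Omega_0^{1/2}\Lambda^{-1/2}(\eu^{\iu\theta}f-\eu^{-\iu\theta}\bar f),\,b(D)a\Big)+\frac12\Im\langle h_\eps(w),b(D)q\rangle.
\]
After testing with $\chi$, the terms containing $\bar a$ and $\bar f$ tend to zero by Lemma~\ref{lem:res}~(a), and the term containing $f$ tends to $b(k)\int\chi(f,u)$. By~\eqref{eq:h} and Lemma~\ref{lem:res}~(b),~(c), the last term equals
\begin{align}\label{eq:quartic}
\frac{3\beta}2\int\chi\,\Im\sum_{K\text{-resonant}}b(\eps n_4)\,q_{n_1}\bar q_{n_2}q_{n_3}\bar q_{n_4}\,\de T+O(K^{-1/10}+\eps).
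\end{align}
The map $(n_1,n_2,n_3,n_4)\mapsto(n_4,n_3,n_2,n_1)$ preserves $K$-resonance and conjugates the product. We may therefore replace $b(\eps n_4)$ by $\frac12(b(\eps n_4)-b(\eps n_1))$. If $n_1=n_4$ or $n_3=n_4$, the product is real. Otherwise $1\le|n_1-n_4|,|n_3-n_4|\le K_*$. Each of these finitely many pairs of differences contributes at most $C\eps K_*\|q\|^4$ to the sum. Letting $\eps\to0$ and then $K\to\infty$ proves~\eqref{eq:nb}.

\emph{Step 3: The limit equation.} We test~\eqref{eq:a} with $\zeta=\chi\eu^{\iu\theta}\eu^{\iu jx}$, which is bounded in $X$. By~\eqref{eq:p} and Lemma~\ref{lem:res}~(a), the linear terms and the pump converge to those of~\eqref{eq:LLE}. By~\eqref{eq:h} and Lemma~\ref{lem:res}~(b), it remains to find the limit of $-\frac{3\iu\beta}2\iint|q|^2q\,\overline{\Gamma\zeta}$.

Only quadruples with $n_4=m+j$ contribute. Let $J\ge|j|+2K_*$. A $K$-resonant quadruple with $n_4=m+j$ satisfies $n_1=n_4$, or $n_3=n_4$, or $|n_i-m|\le J$ for all $i$. We apply Lemma~\ref{lem:res}~(c), keeping the quadruples of these three types. With $q^J=\Gamma(\eu^{\iu\theta}P_Ju^\eps)$ this gives
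\[
\iint|q|^2q\,\overline{\Gamma\zeta}=\iint|q^J|^2q^J\,\overline{\Gamma\zeta}+2\int\|q-q^J\|^2\langle q,\Gamma\zeta\rangle\,\de T+O(K^{-1/10}),
\]
with an error that is uniform in $J$. Now $\eu^{-\iu\theta}q^J\to\rho(k)\Omega_0^{-1/2}P_Ju$ uniformly, and $\|q-q^J\|^2=N_r(u^\eps)-\|q^J\|^2$. Letting $\eps\to0$, $J\to\infty$ and $K\to\infty$ in this order, we find
\[
\iint|q|^2q\,\overline{\Gamma\zeta}\to r(k)\iint\big(r(k)|u|^2+2\mu_r(T)\big)u\,\overline{\chi\eu^{\iu jx}}.
\]
Hence $u$ solves~\eqref{eq:LLE} with detuning $\omega+3\beta r(k)\mu_r(T)$.

\emph{Step 4: Decay of the defects.} The identity~\eqref{eq:mass} does not involve the detuning. Subtracting $b(k)$ times~\eqref{eq:mass} from~\eqref{eq:nb} gives $\mu_b(T)=\mu_b\eu^{-2T}$. This identifies $u$ and the limits $n_b$. Finally, $\langle u^\eps(T),u(T)\rangle\to\|u(T)\|^2$ uniformly on $I$, because $u(I)$ is compact. Therefore $\|u^\eps(T)-u(T)\|^2\to\mu_1\eu^{-2T}$.\qed

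\subsection{Large times: proof of Theorem~\ref{thm:global} (ii)}
Suppose that the claim fails for some $\delta$ and $\ell$. By Lemma~\ref{lem:energy} and a shift of time, there are $\eps\to0$ and solutions $u^\eps$ with $N_\Omega(u^\eps)\le R_0$ on $[-A_\eps,\infty)$, where $A_\eps\to\infty$, such that the asserted estimate on $[0,\ell]$ fails for every $u\in\mathcal A$.

Passing to a diagonal subsequence, we apply part (i) at all initial times $-n$, $n\in\N$. This gives a weak limit $u$ on $\R$ with $\|u\|^2\le R_0$. Its defects satisfy $0\le\mu_b(T)\le R_0\eu^{-2(T+n)}$ for all $n\ge-T$, so they vanish identically. Hence $u\in\mathcal A$, and $u^\eps\to u$ and $N_\Omega(u^\eps)\to\Omega_0\|u\|^2$ uniformly on $[0,\ell]$. This is a contradiction.\qed

\section{Spectral and linear analysis}\label{sec:lin}
From now on $\psi$ satisfies Assumption~\ref{A2}. In case (b), let $\varphi^*$ be the smooth function in the kernel of $\El^*$ with $(\psi',\varphi^*)=1$, and set
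\[
\varphi_\sigma^*=\varphi^*(\cdot-\sigma),\qquad\Pi_\sigma v=(v,\varphi^*_\sigma)\psi_\sigma'.
\]
In case (a) we only allow $\sigma=0$ and set $\psi_0=\psi$ and $\Pi_0=0$. Every $v=\eu^{T\El}v_0$ satisfies
\begin{align}\label{eq:linmass}
\frac12\frac{\de}{\de T}\|v\|^2=-\|v\|^2-\gamma\Im\int_\T\psi^2\bar v^2.
\end{align}
The following lemma is known in closely related settings~\cite{SS,BPR}. We include a short proof.

\begin{Lemma}\label{lem:semigroup}
We have $\|\eu^{T\El}-\Pi_0\|_{L^2\to L^2}\to0$ as $T\to\infty$.
\end{Lemma}
\begin{proof}
Let $\|v_0\|\le1$ and $v=\eu^{T\El}v_0$. Then $\dot v_j=-\iu p(j)v_j+y_j$ with $\|y\|\ls\|v\|$. For fixed $l$ and $T$, and for large $J$, an integration by parts gives
\[
\sum_{|j|>J}\Big|\int_0^T\eu^{2s}v_jv_{l-j}\,\de s\Big|\le C_{l,T}\sup_{|j|>J}|p(j)+p(l-j)|^{-1}\le C_{l,T}J^{-2}.
\]
The Fourier coefficients of $\psi^2$ are summable, so $\int_0^T\eu^{2s}\int_\T\psi^2\bar v^2\,\de s\to0$ whenever $v_0\rightharpoonup0$. By~\eqref{eq:linmass}, $\limsup_{J\to\infty}\|\eu^{T\El}(1-P_J)\|\le\eu^{-T}$, so the semigroup is quasi-compact. Such a semigroup is the sum of its finite-dimensional spectral part for the closed right half-plane and an exponentially decaying remainder~\cite[Sect.~V.3]{EN}. The claim follows from Assumption~\ref{A2}.
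\end{proof}

\begin{Lemma}\label{lem:app}
Let $u^\eps$ be a solution with $N_\Omega(u^\eps)\le R$ on $I=[T_0,T_0+\ell]$. Then
\[
\sup_I\|u^\eps-\psi_\sigma\|+\|q-\Gamma(\eu^{\iu\theta}\psi_\sigma)\|_{L^4(I\times\T)}\le C(R,\ell)\big(\|u^\eps(T_0)-\psi_\sigma\|+\eps\big).
\]
\end{Lemma}
\begin{proof}
We may take $\sigma=0$. Insert $a=\eu^{\iu\theta}\psi$ into~\eqref{eq:a}. By~\eqref{eq:p} and the Lipschitz continuity of the symbols of $\Gamma$ and $\Lambda^{-1/2}$, the residual is $\sum_{l=\pm1,\pm3}\eu^{\iu l\theta}g^{(l)}+O(\eps)$ in $L^2(\T)$. Here the $g^{(l)}$ are smooth and independent of $\eps$ and $T$, and $g^{(1)}=0$ because $\psi$ solves~\eqref{eq:LLE}. For smooth $g=g(x)$ we have
\[
(\partial_T+\iu\lambda)(\eps^2\eu^{\iu l\theta}g)=\iu\big(\Omega(lk)-l\Omega_0\big)\eu^{\iu l\theta}g+O(\eps).
\]
The coefficient is nonzero for $l=-3,-1$ by positivity and for $l=3$ by~\eqref{eq:subadd}. Adding three terms of this form to $\eu^{\iu\theta}\psi$ gives a function with bounded energy and residual $O(\eps)$. We compare it with $\eu^{\iu\theta}u^\eps$ by Lemma~\ref{lem:Lip}.
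\end{proof}

The next lemma transfers the decay of $\eu^{T\El}$ to differences of solutions of~\eqref{eq:wave}. It is essential that the error is proportional to the difference, with no additive term.

\begin{Lemma}\label{lem:contr}
For all $R,\eta>0$ there exist $\ell\ge1$ and $\delta_1,\eps_0>0$ with the following property. Let $\eps<\eps_0$, and let $u^{(1)},u^{(2)}$ be solutions of~\eqref{eq:wave} with $N_\Omega\le R$ on $[T,T+\ell]$ and $\|u^{(i)}(T)-\psi_\sigma\|\le\delta_1$. Then $v=u^{(1)}-u^{(2)}$ satisfies
\[
\|v(T+\ell)-\Pi_\sigma v(T)\|\le\eta\|v(T)\|.
\]
\end{Lemma}
\begin{proof}
Choose $\ell\ge1$ with $\|\eu^{\ell\El}-\Pi_0\|+\eu^{-\ell}<\eta$, and suppose that the claim fails along sequences $\eps,\delta_1\to0$. After shifts we have $T=0$ and $\sigma=0$. Let $v^\eps$ be the difference, divided by its norm at time $0$, and put
\[
\tilde a=\eu^{\iu\theta}v^\eps,\qquad\tilde q=\Gamma\tilde a,\qquad\tilde w=\tilde q+\overline{\tilde q}.
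\]
By Lemma~\ref{lem:Lip}, $\tilde a$ is bounded in $X([0,\ell])$ and solves~\eqref{eq:diff} without remainders. As in Step~1 of Section~\ref{sec:transient}, we may assume that $v^\eps_j\to v_j$ and $\|v^\eps\|^2\to n$ uniformly, where $v\in C([0,\ell];L^2)$. By~\eqref{eq:h} and Lemma~\ref{lem:app},
\[
V-3\beta W^2\to0\quad\text{in }L^2([0,\ell]\times\T),\qquad W=Q+\bar Q,\quad Q=\Gamma(\eu^{\iu\theta}\psi).
\]
We claim that, with $\chi$ and $\zeta$ as in Section~\ref{sec:transient},
\begin{align}
\iint W^2\tilde w\,\overline{\Gamma\zeta}&\to r(k)^2\iint\big(2|\psi|^2v+\psi^2\bar v\big)\overline{\chi\eu^{\iu jx}},\label{eq:lim1}\\
\iint\chi W^2\,\overline{\tilde q}^{\,2}&\to r(k)^2\iint\chi\psi^2\bar v^2.\label{eq:lim2}
\end{align}
Since $\tilde q$ is bounded in $L^4$, it suffices to prove this with $\psi$ replaced by $P_J\psi$. By Lemma~\ref{lem:res}~(b), only products with exactly two conjugated factors survive. In~\eqref{eq:lim1}, three of the four wave numbers lie at bounded distance from $m$, and hence so does the fourth. In~\eqref{eq:lim2}, the surviving product is $Q\overline{\tilde q}Q\overline{\tilde q}$, and $n_1,n_3$ lie within distance $J$ of $m$. For a $K$-resonant quadruple, $n_2$ and $n_4$ then lie within distance $3J+K_*$ of $m$. Up to $O(K^{-1/10})$, both integrals thus involve only finitely many coefficients $v^\eps_j$, and the claim follows.

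Testing~\eqref{eq:diff} with $\zeta$ and using~\eqref{eq:lim1} shows that $v(T)=\eu^{T\El}v(0)$. Furthermore,
\[
\frac12\frac{\de}{\de T}\|v^\eps\|^2=-\|v^\eps\|^2+(\overline{\tilde a},\tilde a)+\frac12\Im\int_\T V\,\overline{\tilde q}^{\,2},
\]
since $V|\tilde q|^2$ is real. Lemma~\ref{lem:res}~(a) and~\eqref{eq:lim2} give $\frac12\dot n=-n-\gamma\Im\int\psi^2\bar v^2$. Comparing with~\eqref{eq:linmass}, we obtain
\[
\lim_{\eps\to0}\|v^\eps(\ell)-v(\ell)\|^2=n(\ell)-\|v(\ell)\|^2=\eu^{-2\ell}(1-\|v(0)\|^2).
\]
As $\Pi_0$ has finite rank, $\limsup\|v^\eps(\ell)-\Pi_0v^\eps(0)\|\le\eu^{-\ell}+\|\eu^{\ell\El}-\Pi_0\|<\eta$. This is a contradiction.
\end{proof}

\section{Nonlinear dynamics: proof of Theorem~\ref{thm:comb}}\label{sec:comb}
We may assume that $R\ge R_0$ and $R\ge N_\Omega(\psi)$ for all small $\eps$. We apply Lemma~\ref{lem:contr} with the bound $C_R$ of Lemma~\ref{lem:energy} and with a small $\eta$ that depends only on $\psi$. This fixes $\ell$. Afterwards we choose $\delta_1$, then $\delta\ll\delta_1$, and finally $\eps_0$ sufficiently small. We drop the superscript $\eps$ on envelopes.

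\subsection{Trapping and entire solutions}\label{sec:trap}
Let $u$ be a solution with $N_\Omega\le C_R$ and $\dist(u(T),\M)=\|u(T)-\psi_\sigma\|\le\delta$. We compare $u$ with the solution that equals $\psi_\sigma$ at time $T$. By Lemma~\ref{lem:app}, the latter remains within $O(\eps)$ of $\psi_\sigma$ up to time $T+\ell$. Since $\dist(\psi_\sigma+\Pi_\sigma v,\M)\ls\|v\|^2$, Lemma~\ref{lem:contr} yields
\begin{align}\label{eq:trap}
\dist(u(T+\ell),\M)\le\tfrac12\dist(u(T),\M)+C\eps.
\end{align}

For the rest of the proof, let $\G_\eps$ be the set of solutions of~\eqref{eq:wave} on $\R$ with $\sup_TN_\Omega(u(T))<\infty$ and $\sup_T\dist(u(T),\M)\le\delta$. We will show that this is the set described in the theorem. By Lemma~\ref{lem:energy}, its elements satisfy $N_\Omega\le R_0$. By~\eqref{eq:trap} and Lemma~\ref{lem:app},
\begin{align}\label{eq:slow}
\dist(u(T),\M)+\sup_{0\le s\le\ell}\|u(T+s)-u(T)\|\le C\eps\qquad\text{for all }u\in\G_\eps,\ T\in\R.
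\end{align}
In particular, for small $\eps$ the set $\G_\eps$ does not depend on the choice of $R$ and $\delta$.

The set $\G_\eps$ is not empty. Indeed, the solution with $u(0)=\psi$ stays within $O(\eps)$ of $\M$ by~\eqref{eq:trap} and Lemma~\ref{lem:app}. The equation for the envelope is periodic in time with period $T_\eps=2\pi/\Theta=O(\eps^2)$. For fixed $\eps$, the solutions $u(\cdot+nT_\eps)$ are bounded in $H^{1/2}(\T)$ and equicontinuous in $L^2(\T)$. A subsequence therefore converges in $C_{\rm loc}(\R;L^2)$. The corresponding functions $w$ are bounded in $H^1(\T)$ and thus converge locally uniformly, so the limit is a solution and belongs to $\G_\eps$. By the same argument, $\G_\eps$ is closed under uniform limits in $L^2(\T)$.

In case (a), Lemma~\ref{lem:contr} shows that the difference of two elements of $\G_\eps$ satisfies $\sup\|v\|\le\eta\sup\|v\|$. Hence $\G_\eps$ has a single element $u_*$, which is consequently $T_\eps$-periodic.

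\subsection{A cone condition}
Consider case (b), and let $L$ be the minimal period of $\psi$. By uniqueness, $\varphi^*$ is also $L$-periodic. By the implicit function theorem, the condition $(u-\psi_\sigma,\varphi^*_\sigma)=0$ defines a smooth position $\sigma=\varsigma(u)\in\R/L\Z$ on a neighborhood of $\M$ in $L^2(\T)$. It satisfies
\[
\varsigma(\psi_\sigma)=\sigma,\qquad\varsigma(u(\cdot-\sigma))=\varsigma(u)+\sigma,\qquad\varsigma'(\psi_\sigma)=-(\cdot,\varphi_\sigma^*).
\]
For two solutions with difference $v$, let $\Delta(T)$ be the distance of their positions in $\R/L\Z$. In the situation of Lemma~\ref{lem:contr}, both solutions are within $C_\ell(\delta_1+\eps)$ of $\psi_\sigma$ at time $T+\ell$, by Lemma~\ref{lem:app}. Hence both $\Delta(T)$ and $\Delta(T+\ell)$ equal
\[
|(v(T),\varphi_\sigma^*)|+O\big((\eta+C_\ell(\delta_1+\eps))\|v(T)\|\big),
\]
where the implicit constant depends only on $\psi$. Put $B=\|\psi'\|$ and $\eta_*=(4+6B)^{-1}$. With our choice of constants we obtain
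\begin{align}\label{eq:pair}
\|v(T+\ell)\|\le B\Delta(T+\ell)+\eta_*\|v(T)\|,\qquad|\Delta(T+\ell)-\Delta(T)|\le\eta_*\|v(T)\|.
\end{align}

\begin{Lemma}\label{lem:cone}
Any two elements of $\G_\eps$ satisfy $\|v(T)\|\le2B\Delta(T)$ for all $T\in\R$.
\end{Lemma}
\begin{proof}
Suppose that $\|v(T)\|>2B\Delta(T)$. By~\eqref{eq:slow} we have $\|v(T)\|\le B\Delta(T)+C\eps$. Hence $\|v(T)\|\ls\eps$, and also $\|v(T-\ell)\|\ls\eps$. We may therefore apply~\eqref{eq:pair} on $[T-\ell,T]$. The first inequality gives
\[
\|v(T)\|<2\eta_*\|v(T-\ell)\|\le\tfrac12\|v(T-\ell)\|,
\]
and the second then gives $2B\Delta(T-\ell)<(2+2B)\eta_*\|v(T-\ell)\|\le\|v(T-\ell)\|$. Thus the hypothesis propagates backward in time, and $\|v\|$ at least doubles in each step. This contradicts the boundedness of $v$.
\end{proof}

\subsection{The exact comb: proof of Theorem~\ref{thm:comb} (i)}
In case (b) the pump depends on $(T,x)$ only through $\theta$. Hence
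\[
(S_\sigma u)(T,x)=u(T-m\sigma/\Theta,\,x-\sigma),\qquad\sigma\in\R,
\]
maps $\G_\eps$ to itself. Note that $m/\Theta=O(\eps)$. Let $u\in\G_\eps$, and let $\tilde\varsigma\colon\R\to\R$ be a continuous lift of $T\mapsto\varsigma(u(T))$. By~\eqref{eq:slow}, it varies by $O(\eps)$ on intervals of unit length. For $|\sigma|\le L$, the position of $S_\sigma u$ at time $T$ is the continuous function
\begin{align}\label{eq:pos}
\sigma+\tilde\varsigma(T-m\sigma/\Theta)=\sigma+\tilde\varsigma(T)+O(\eps)
\end{align}
of $\sigma$. It therefore attains every value in $\R/L\Z$. By Lemma~\ref{lem:cone} and uniqueness for~\eqref{eq:wave}, an element of $\G_\eps$ is determined by its position at one time. Thus $\G_\eps$ is a single orbit of the group $S_\sigma$.

Let $u_*\in\G_\eps$ have position $0$ at time $0$, and let $\tilde\varsigma$ now refer to $u_*$. Since $u_*(\cdot+T_\eps)\in\G_\eps$ has position $O(\eps)$ at time $0$, it follows from~\eqref{eq:pos} that $u_*(\cdot+T_\eps)=S_{\sigma_0}u_*$ for some $\sigma_0=O(\eps)$. Equivalently,
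\begin{align}\label{eq:relper}
u_*(T+T',x)=u_*(T,x-\sigma_0),\qquad T'=T_\eps+m\sigma_0/\Theta=O(\eps^2).
\end{align}
Consequently $\tilde\varsigma(T+T')-\tilde\varsigma(T)=\sigma_0$ for all $T$, because both sides are $O(\eps)$ and agree modulo $L$. If $T'=0$, then $\sigma_0=0$ and so $T'=T_\eps\neq0$, which is absurd. Hence
\[
s_\eps:=\frac{\sigma_0}{T'}=\lim_{n\to\infty}\frac{\tilde\varsigma(nT')}{nT'}=O(\eps).
\]
In case (a), equation~\eqref{eq:relper} holds with $\sigma_0=0$, and we set $s_\eps=0$.

In both cases $u_*(T,\cdot+s_\eps T)$ is $T'$-periodic, and~\eqref{eq:slow} gives $\|u_*(T)-\psi(\cdot-s_\eps T)\|\ls\eps$ for all $T$. The linear change of variables $(T,x)\mapsto(\theta,x-s_\eps T)$ is invertible, since $\Theta-ms_\eps>0$. It maps
\[
(T',\sigma_0)\mapsto(-2\pi,0),\qquad(0,2\pi)\mapsto(2\pi m,2\pi),
\]
and these two images generate $2\pi\Z^2$. The continuous function $\phi/\eps=2\Re\Lambda^{-1/2}(\eu^{\iu\theta}u_*)$ is invariant under both translations. Therefore $\phi=\eps\Phi_\eps(\theta,x-s_\eps T)$ with $\Phi_\eps\in C(\T^2)$, and $x-s_\eps T=\eps(z-c_\eps t)$. The symmetry $S_\sigma$ shifts the second argument of $\Phi_\eps$ by $(1-ms_\eps/\Theta)\sigma$. So $\G_\eps$ is the set described in the theorem.

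Finally, $g=\eu^{\iu\theta}(u_*-\psi(\cdot-s_\eps T))$ satisfies $\|g\|\ls\eps$ and $\|\Lambda^{1/2}g\|\ls1$. Hence
\[
\|\Lambda^{-1/2}g\|_{L^\infty}\ls\eps\Big(\sum_{|n|\le\eps^{-3}}\Lambda_n^{-1}\Big)^{1/2}+\Big(\sum_{|n|>\eps^{-3}}\Lambda_n^{-2}\Big)^{1/2}\ls(\eps|\log\eps|)^{1/2}.
\]
Since $\Lambda^{-1/2}(\eu^{\iu\theta}\psi)=\Omega_0^{-1/2}\eu^{\iu\theta}\psi+O(\eps)$ uniformly, this proves~\eqref{eq:sup}.\qed

\subsection{Asymptotic convergence: proof of Theorem~\ref{thm:comb} (ii) and (iii)}
Let $u$ be as in (ii). By~\eqref{eq:trap}, $\dist(u(n\ell),\M)\le\delta$ for all $n\ge0$. In case (a), Lemma~\ref{lem:contr} gives $\|(u-u_*)(n\ell)\|\le\eta^n\|(u-u_*)(0)\|$, and Lemma~\ref{lem:Lip} covers the intermediate times.

In case (b), let $U_n\in\G_\eps$ have the same position as $u$ at time $n\ell$, and put $e_n=\|(u-U_n)(n\ell)\|$. Applying~\eqref{eq:pair} to $u$ and $U_n$, and then Lemma~\ref{lem:cone} to $U_n$ and $U_{n+1}$, we find at time $(n+1)\ell$ that
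\[
\|u-U_n\|\le(1+B)\eta_*e_n,\qquad\|U_{n+1}-U_n\|\le2B\eta_*e_n.
\]
Hence $e_{n+1}\le(1+3B)\eta_*e_n\le\frac12e_n$. All elements of $\G_\eps$ satisfy~\eqref{eq:relper}, so $\|U_{n+1}(T)-U_n(T)\|$ is $T'$-periodic. Lemma~\ref{lem:Lip} therefore yields
\[
\sup_{T\in\R}\|U_{n+1}(T)-U_n(T)\|\ls2^{-n}e_0.
\]
Thus $U_n$ converges uniformly to some $u_\infty\in\G_\eps$, and $\|u(T)-u_\infty(T)\|\ls2^{-T/\ell}e_0$ by Lemma~\ref{lem:Lip}. For any $U\in\G_\eps$, Lemma~\ref{lem:cone} and the Lipschitz continuity of $\varsigma$ give $\|U_0(0)-U(0)\|\ls\|u(0)-U(0)\|$. Hence $e_0\ls\|u(0)-U(0)\|$, which proves the estimate in (ii).

In both cases, the difference of the two fields solves the linear damped equation associated with~\eqref{eq:wave}, with a source term that decays exponentially in $L^2$. The linear equation is exponentially stable in $H^1\times L^2$, so the difference decays exponentially in this space as well.

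For (iii), Lemma~\ref{lem:energy} bounds $N_\Omega(u^\eps(T))$ uniformly in $\eps$ and $T\ge0$. Let $\delta$ be the constant of part (ii) for this bound, and choose $T_1$ such that the limit $u$ satisfies
\[
\dist(u(T_1),\M)+\mu_1^{1/2}\eu^{-T_1}<\delta.
\]
By Theorem~\ref{thm:global}~(i), we have $\dist(u^\eps(T_1),\M)\le\delta$ for small $\eps$. The proof of (ii) applies with any initial time, and this completes the proof of Theorem~\ref{thm:comb}.\qed

\end{document}
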